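# A short proof of Strain's optimal decay theorem for the non-cutoff Boltzmann equation in the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strain proved that small perturbations of a Maxwellian in $\mathbb R^n$, $n\ge3$, decay at the rates of the heat equation, for all hard and soft potentials without angular cutoff. We give a short proof of this theorem in its full range, under weaker hypotheses. It consists of an energy inequality for one Fourier mode, a convolution estimate, and Gronwall's lemma. The only estimates quoted are three time-independent inequalities of Gressman and Strain for the collision operator.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$, $0<s<1$ and $\gamma>-n$. Let $Q$ be the Boltzmann collision operator with kernel $|v-v_*|^\gamma b_0(\cos\theta)$, supported in $0<\theta\le\pi/2$, where $\sin^{n-2}\theta\,b_0(\cos\theta)\approx\theta^{-1-2s}$. Put $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$. For $F=\mu+\sqrt\mu f$, the Boltzmann equation on $\mathbb R^n_x\times\mathbb R^n_v$ reads

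$$\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0. \tag{1}$$

Here $\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h)$ and $Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$.

We write $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and Hermitian product of $L^2_v$. Let $P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v_1,\dots,v_n,|v|^2\}\sqrt\mu$, and let $g^\perp=g-Pg$.

The potential is *hard* if $\gamma+2s\ge0$, and then $w=\langle v\rangle=(1+|v|^2)^{1/2}$. Otherwise it is *soft*, and $w=\langle v\rangle^{-\gamma-2s}$. The Gressman–Strain norms are

$$|g|_{N_q}^2=\int\langle v\rangle^{\gamma+2s}w^{2q}|g|^2dv+\iint_{\mathsf d\le1}\langle v\rangle^{\gamma+2s+1}w^{2q}(v)\frac{|g(v')-g(v)|^2}{\mathsf d^{\,n+2s}}\,dv\,dv',$$

where $\mathsf d^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. We write $N=N_0$. These Hilbert norms increase with $q$, are finite on Schwartz functions, and satisfy

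$$|w^{q-1/2}g|_2\le|g|_{N_q}\ \text{ in all cases},\qquad |w^qg|_2\le|g|_{N_q}\ \text{ in the hard case}. \tag{2}$$

Fix an integer $K\ge2\lfloor n/2+1\rfloor$. With $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and $\ell\ge0$, set

$$\|f\|_{X_\ell}^2=\sum_{|\alpha|+|\beta|\le K}\int|w^{\ell-|\beta|}\partial^\alpha_\beta f|_2^2\,dx,\qquad \|f\|_{Y_\ell}^2=\sum_{|\alpha|+|\beta|\le K}\int|\partial^\alpha_\beta f|_{N_{\ell-|\beta|}}^2dx,$$

and let $Z_r=L^2_v(L^r_x)$. Strain's energy $\mathcal E_{K,\ell}$ is by definition comparable to $\|f\|_{X_\ell}^2$.

A *solution of class $\ell$* is a solution of (1) in $L^\infty(0,T;X_\ell)\cap L^2(0,T;Y_\ell)$ for every $T$. The decay theorem concerns the global solution of [GS, S], which is of class $\ell$ when $\|f_0\|_{X_\ell}$ is small. We use only this qualitative fact about it. All bounds uniform in time are proved below.

### 1.2 Known results

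**Theorem S** (Strain [S, Theorem 1.2]). *Put $\epsilon_\ell=\|f_0\|_{X_\ell}^2+\|f_0\|_{Z_1}^2$. In the hard case let $p=0$ and $\ell_n=2(\gamma+2s)$. In the soft case let $p>n/2$ and $\ell_n>n/2+\lfloor n/2+1\rfloor+1$.*

1. *If $\ell\ge0$ and $\epsilon_{\ell+p}$ is small, then $\|f(t)\|_{X_\ell}^2\lesssim\epsilon_{\ell+p}(1+t)^{-n/2}$.*
2. *If also $\epsilon_{\ell_n+p}$ is small, then $\|f(t)\|_{Z_r}\lesssim(1+t)^{-\frac n2+\frac n{2r}}$ for $2\le r\le\infty$.*

Strain first proves weighted decay of the linear semigroup, using interaction functionals built from a system of moment equations. He separately proves a nonlinear Lyapunov inequality. He then proves a new $L^2_v$ bound for $\Gamma$, by a Littlewood–Paley analysis that reworks several proofs of [GS]. These parts are combined through Duhamel's formula, a time–velocity splitting and a bootstrap.

To my knowledge, this has remained the only proof of the whole statement. The closest later results are the following.

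- Guo and Wang [GW] gave a pure energy method in negative Sobolev spaces. It treats hard spheres and does not reach the $L^1$ rate.
- Sohinger and Strain [SS] obtained optimal rates for data in negative Besov spaces, for $x$-derivatives of order up to $K-1$, and in the weaker norm $L^r_xL^2_v$. They assume $\gamma+2s>-n/2$, start from the Lyapunov inequality of [S], and use dyadic decompositions and vector-valued interpolation.
- Duan, Sakamoto and Ueda [DSU] treated rough data by time-weighted estimates in Fourier space, for $n=3$ and $\gamma+2s>-3/2$. Carrapatoso and Gervais [CG] treated polynomial tails, for $n=3$ and a range of moderately soft potentials. Both lose an arbitrarily small power of $t$.
- Lei, Wei, Yang and Zhao [LWYZ] recently obtained the sharp rate for $f^\perp$ for soft potentials *with* cutoff. The faster decay of $f^\perp$ is a separate statement [S, Corollary 1.3], which we do not consider.

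### 1.3 What is new

Let $\rho(k)=\min(1,|k|)$, and let $\rho(D)$ be the corresponding Fourier multiplier in $x$.

**Theorem 1.** *Let $\ell,m\ge0$ be real and put $\sigma=n/2+m$. Let $\ell'=\ell$ in the hard case and $\ell'=\ell+\sigma/2$ in the soft case. There are $\delta,C>0$ such that every solution of class $\ell'$ with*

$$\|f_0\|_{X_{\ell'}}\le\delta,\qquad \epsilon:=\|f_0\|_{X_{\ell'}}^2+\|f_0\|_{Z_1}^2<\infty$$

*satisfies, for all $t\ge0$,*

$$\|\rho(D)^mf(t)\|_{X_\ell}^2\le C\epsilon\,(1+t)^{-\frac n2-m}. \tag{3}$$

*If $m>n/2$, it also satisfies*

$$\|f(t)\|_{Z_r}\le C\sqrt\epsilon\,(1+t)^{-\frac n2+\frac n{2r}},\qquad 2\le r\le\infty. \tag{4}$$

**Theorem 1 contains Theorem S.** For part 1, take $m=0$, so that $\ell'\le\ell+p$. For part 2, take $\ell=0$, with $m=n$ in the hard case and $m=2p-n/2$ in the soft case. Then $m>n/2$ and $\ell'=p$.

It also gives somewhat more. In the soft case of part 1, $p=n/4$ suffices. In part 2, $\ell_n$ can be replaced by $0$. As in [SS], the low-frequency norm of the data need not be small. Finally, (3) with $m=j$ gives $\|\nabla_x^jf\|_{L^2}^2\lesssim\epsilon(1+t)^{-n/2-j}$ for every $j\le K$, including the top order.

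The main contribution is the proof. It uses no moment equations, semigroup, Duhamel formula, Littlewood–Paley theory, $L^2_v$ bound on $\Gamma$, or a priori decay assumption. It rests on two observations.

1. The truncation of $-ik\cdot\nabla_v$ to Hermite functions of degree at most three is a compensating function. One integration by parts verifies this.
2. With the multiplier $\rho^m$, the standard trilinear estimate yields the single inequality
$$E_m'+\lambda D_m\le C(E_0D_m+E_mD_0).$$
The case $m=0$ gives the Lyapunov inequality and leads to part 1. Any $m>n/2$ leads, by the same argument, to part 2.

**Borrowed ideas.** Compensating functions for the Boltzmann equation are due to Kawashima [K]. The commutator of $\nabla_v$ with transport is the basic device of hypocoercivity [MN, V]. The induction on velocity derivatives is Guo's [G], and the use of different unknowns at low and high frequency is from [S]. The last step combines Schonbek's Fourier splitting [Sc] with the Strain–Guo exchange of weights for decay [SG]. Related time-weighted arguments appear in [SS, DSU], and bounds in $L^\infty_k$ are propagated in [DSU].

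## 2. The collision estimates

Constants $C,\lambda>0$ may change from line to line. They depend only on $n,K,\ell,m$ and the kernel. Put

$$|G|_{N_q'}=\sup\{|\langle w^{2q}G,\phi\rangle|:\ |\phi|_{N_q}\le1\},\qquad N'=N_0'.$$

We use the classical facts that $L$ is symmetric and $P\Gamma(f,f)=0$. We also use three estimates from the torus theory of [GS], all of which are inputs of [S] as well. They hold for hard and soft potentials and all $\ell\ge0$, and they extend to complex functions by taking real and imaginary parts.

**(A)** [GS, Theorem 8.1 and (2.13)]. We have $\langle Lg,g\rangle\approx|g^\perp|_N^2$. Hence, by Cauchy–Schwarz, $|\langle Lg,h\rangle|\lesssim|g^\perp|_N|h^\perp|_N$.

**(B)** [GS, Lemma 2.6]. There is $\lambda>0$ such that, for $|\beta|\le K$ and every $\tau>0$,

$$\operatorname{Re}\langle w^{2(\ell-|\beta|)}\partial_\beta Lg,\partial_\beta g\rangle\ge\lambda|\partial_\beta g|_{N_{\ell-|\beta|}}^2-\tau\sum_{|\beta'|\le|\beta|}|\partial_{\beta'}g|_{N_{\ell-|\beta'|}}^2-C_\tau|g|_N^2 .$$

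In [GS] the last norm is the $L^2$ norm on a ball, which $|g|_N$ controls.

**(C)** [GS, Lemmas 2.2, 2.3 and 6.1]. For functions on $\mathbb T^n_x\times\mathbb R^n_v$ and $|\alpha|+|\beta|\le K$,

$$\|\partial^\alpha_\beta\Gamma(g,h)\|_{L^2_xN'_{\ell-|\beta|}}\lesssim\|g\|_{X_\ell}\|h\|_{Y_\ell}+\|g\|_{Y_\ell}\|h\|_{X_\ell}.$$

This is the trilinear estimate in dual form. Lemmas 2.2 and 2.3 write the test function as $\partial^\alpha_\beta f$. It is arbitrary in the estimates of [GS, Section 6] from which they are deduced.

Estimate (C) also holds on $\mathbb R^n_x$. Indeed, take lattice translates $\chi_j$ of a bump function with small support such that $\sum\chi_j^2=1$. Write $\Gamma(g,h)=\sum_j\Gamma(\chi_jg,\chi_jh)$, apply (C) to each term, and sum by Cauchy–Schwarz.

### Norms at one frequency

Fix $\ell$, and let $\hat f(k)=\int e^{-ik\cdot x}f\,dx$. For $k\in\mathbb R^n$ and functions of $v$ alone, define

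$$|g|_{X,k}^2=\sum_{|\beta|\le K}\langle k\rangle^{2(K-|\beta|)}|w^{\ell-|\beta|}\partial_\beta g|_2^2,\qquad |g|_{Y,k}^2=\sum_{|\beta|\le K}\langle k\rangle^{2(K-|\beta|)}|\partial_\beta g|_{N_{\ell-|\beta|}}^2,$$

$$|G|_{*,k}^2=\langle k\rangle^{2K}|G|_{N'}^2+\sum_{|\beta|\le K}\langle k\rangle^{2(K-|\beta|)}|\partial_\beta G|_{N'_{\ell-|\beta|}}^2 .$$

We drop the subscript $k$ when it is clear. By Plancherel, $\|f\|_{X_\ell}^2\approx\int|\hat f|_X^2dk$ and $\|f\|_{Y_\ell}^2\approx\int|\hat f|_Y^2dk$. Estimate (C), used with the weights $\ell$ and $0$, gives

$$\Big(\int|\widehat{\Gamma(f,f)}|_*^2\,dk\Big)^{1/2}\lesssim\|f\|_{X_\ell}\|f\|_{Y_\ell}. \tag{5}$$

Applied on the torus to $g(v)e^{i\xi\cdot x}$ and $h(v)e^{i\eta\cdot x}$, it gives

$$|\Gamma(g,h)|_{*,\xi+\eta}\lesssim|g|_{X,\xi}|h|_{Y,\eta}+|g|_{Y,\xi}|h|_{X,\eta}. \tag{6}$$

This holds first for lattice frequencies. It then holds for all $\xi,\eta\in\mathbb R^n$, because a bounded shift of $k$ changes $\langle k\rangle$ by a bounded factor.

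By (2), $|\langle g,\phi\rangle|\lesssim\min(|g|_2,|g|_N)$ for each fixed Schwartz function $\phi$. So any fixed finite sum $Tg=\sum\langle g,\phi_i\rangle\psi_i$ with Schwartz $\phi_i,\psi_i$ satisfies

$$|Tg|_X+|Tg|_Y+|Tg|_*\lesssim\langle k\rangle^K\min(|g|_2,|g|_N)\le\min(|g|_X,|g|_Y). \tag{7}$$

This applies to $P$ and to the commutators $[P,v_j]$.

*Regularity.* The energy identities below are valid for solutions of class $\ell$ for the usual reason. By (6), $|Lg|_*\lesssim|g|_X+|g|_Y$. Together with (5), this puts both collision terms in the dual of the dissipation space, with norms square integrable in $k$ and locally in $t$. The skew multiplier $iv\cdot k$ is handled by a smooth cutoff $\chi(v/R)$, which commutes with it and tends strongly to the identity in each $N_q$. In particular, the energies are locally absolutely continuous in $t$.

## 3. One Fourier mode

**Lemma 2.** *There are Hermitian forms $H_k(g)\approx|g|_X^2$ such that every solution of*

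$$\partial_tg+i(v\cdot k)g+Lg=G,\qquad PG=0,$$

*satisfies*

$$\frac d{dt}|g|_2^2+\lambda|g^\perp|_N^2\le C|G|_{N'}^2, \tag{8}$$

$$\frac d{dt}H_k(g)+\lambda\big(|g^\perp|_Y^2+\rho^2|g|_Y^2\big)\le C|G|_*^2. \tag{9}$$

*All constants are independent of $k$.*

*Proof.* Test the equation with $g$. Since $\langle G,g\rangle=\langle G,g^\perp\rangle$, (A) and Young's inequality give (8).

**The macroscopic part.** Let $\Pi$ be the orthogonal projection of $L^2_v$ onto the space of polynomials of degree at most three times $\sqrt\mu$. Define the self-adjoint operator

$$S=-i\,\Pi\,(k\cdot\nabla_v)\,\Pi .$$

It is linear in $k$, with coefficients of the type in (7). Let $u=Pg$. Both $u$ and $k\cdot\nabla_vu$ lie in the range of $\Pi$, so $Su=-ik\cdot\nabla_vu$. Therefore

$$2\operatorname{Re}\langle-i(v\cdot k)u,Su\rangle=\int(v\cdot k)\,k\cdot\nabla_v|u|^2\,dv=-|k|^2|u|_2^2 .$$

Since $\frac d{dt}\langle Sg,g\rangle=2\operatorname{Re}\langle\partial_tg,Sg\rangle$, it follows that

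$$\frac d{dt}\langle Sg,g\rangle+|k|^2|u|_2^2=2\operatorname{Re}\Big[\langle-i(v\cdot k)u,Sg^\perp\rangle+\langle G-i(v\cdot k)g^\perp-Lg^\perp,Sg\rangle\Big].$$

Every Schwartz seminorm of $S\phi$ is $O(|k||\phi|_N)$. By (2) and (A), the right side is thus at most

$$C|k|\big(|u|_2+|g^\perp|_N\big)\big(\langle k\rangle|g^\perp|_N+|G|_{N'}\big)\le\tfrac12|k|^2|u|_2^2+C\langle k\rangle^2\big(|g^\perp|_N^2+|G|_{N'}^2\big).$$

For a small fixed $\kappa>0$, put

$$U=\langle k\rangle^{2K}\Big(|g|_2^2+\kappa\frac{\langle Sg,g\rangle}{\langle k\rangle^2}\Big),\qquad z=\langle k\rangle^{2K}\big(|g^\perp|_N^2+\rho^2|g|_N^2\big).$$

Then $U\approx\langle k\rangle^{2K}|g|_2^2$. Combining the last estimate with (8), and using $\rho\approx|k|/\langle k\rangle$, we get

$$U'+\lambda z\le C|G|_*^2. \tag{10}$$

**Weights and velocity derivatives.** Set

$$(h,\tilde G)=\begin{cases}\big(g^\perp,\ G+i[P,v\cdot k]g\big),&|k|\le1,\\ (g,\ G),&|k|>1.\end{cases}$$

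In both cases $\partial_th+i(v\cdot k)h+Lh=\tilde G$. By (7),

$$|\tilde G|_*^2+\langle k\rangle^{2K}|h|_N^2\lesssim|G|_*^2+z .$$

Let $e_j$ and $d_j$ be the parts of the sums $|h|_X^2$ and $|h|_Y^2$ with $|\beta|=j$. For $|\beta|=j$, apply $\partial_\beta$ to the equation for $h$, test with $\langle k\rangle^{2(K-j)}w^{2(\ell-j)}\partial_\beta h$, and take real parts.

The transport term contributes only when a derivative falls on $v\cdot k$. This leaves a derivative $\partial_{\beta'}h$ with $|\beta'|=j-1$. By (2), each such term is at most

$$\langle k\rangle^{2(K-j)}|k|\;|w^{\ell-j+1/2}\partial_{\beta'}h|_2\;|w^{\ell-j-1/2}\partial_\beta h|_2\le\sqrt{d_{j-1}d_j}.$$

The source contributes at most $|\tilde G|_*\sqrt{d_j}$. Sum over $|\beta|=j$, and use (B) with small $\tau$ and Young's inequality. This gives

$$e_j'+\lambda d_j\le C\Big(\sum_{i<j}d_i+z+|G|_*^2\Big),\qquad0\le j\le K. \tag{11}$$

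Define $H_k=U+\sum_{j=0}^K\nu^{j+1}e_j$, with $\nu>0$ small and fixed. In the corresponding combination of (10) and (11), $d_i$ has coefficient $\lambda\nu^{i+1}$ on the left and $O(\nu^{i+2})$ on the right. Likewise $z$ has coefficients $\lambda$ and $O(\nu)$. Hence

$$H_k'+\lambda\big(z+|h|_Y^2\big)\le C|G|_*^2 .$$

Finally, (7) gives

$$H_k\approx\langle k\rangle^{2K}|g|_2^2+|h|_X^2\approx|g|_X^2,\qquad|g^\perp|_Y=|h^\perp|_Y\lesssim|h|_Y,\qquad\rho^2|Pg|_Y^2\lesssim z .$$

This proves (9). ∎

## 4. The nonlinear term

For $m\ge0$ define

$$E_m=\int\rho^{2m}H_k(\hat f)\,dk\approx\|\rho(D)^mf\|_{X_\ell}^2,\qquad D_m=\int\rho^{2m}\big(|\hat f^\perp|_Y^2+\rho^2|\hat f|_Y^2\big)dk .$$

**Lemma 3.** *The function $G=\widehat{\Gamma(f,f)}$ satisfies*

$$\sup_k|G|_*^2\lesssim E_0(E_0+D_0), \tag{12}$$

$$\int\rho^{2m}|G|_*^2\,dk\lesssim E_0D_m+E_mD_0. \tag{13}$$

*Proof.* Put $a(k)=|\hat f(k)|_{X,k}$ and $b(k)=|\hat f(k)|_{Y,k}$. Then $\|\rho^ma\|_{L^2}^2\approx E_m$ and $\|\rho^{m+1}b\|_{L^2}^2\le D_m$. With $\xi=k-\eta$,

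$$G(k)=(2\pi)^{-n}\int\Gamma\big(\hat f(\xi),\hat f(\eta)\big)\,d\eta .$$

By (6), the integrand has $*$-norm at most $C\big(a(\xi)b(\eta)+b(\xi)a(\eta)\big)$. Thus $|G(k)|_*\lesssim\|a\|_{L^2}\|b\|_{L^2}$. Since $b\lesssim a+|\hat f^\perp|_Y$ by (7), this proves (12).

For (13), first consider the region $|\xi|,|\eta|>1$. Its contribution to $G$ is the Fourier transform of $\Gamma(f_>,f_>)$, where $\hat f_>=\mathbf 1_{|k|>1}\hat f$. By (5) and $\rho\le1$, its contribution to (13) is at most

$$C\|f_>\|_{X_\ell}^2\|f_>\|_{Y_\ell}^2\lesssim E_0D_m .$$

In the remaining region, the bound on the integrand is symmetric in $\xi$ and $\eta$. So we may assume $|\eta|\le\min(1,|\xi|)$. Then $\rho(\eta)=|\eta|\le\rho(\xi)$ and $\rho(k)\le2\rho(\xi)$, whence

$$\rho(k)^m\big(a(\xi)b(\eta)+b(\xi)a(\eta)\big)\le2^m\,\frac{\mathbf 1_{|\eta|\le1}}{|\eta|}\Big((\rho^ma)(\xi)\,(\rho b)(\eta)+(\rho^{m+1}b)(\xi)\,a(\eta)\Big).$$

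Since $n\ge3$, the function $\mathbf 1_{|\eta|\le1}/|\eta|$ is in $L^2$. By Young's inequality $L^2*L^1\subset L^2$ and Cauchy–Schwarz, the $\eta$-integral of the right side has $L^2_k$ norm at most

$$C\big(\|\rho^ma\|_{L^2}\|\rho b\|_{L^2}+\|\rho^{m+1}b\|_{L^2}\|a\|_{L^2}\big)\lesssim\sqrt{E_mD_0}+\sqrt{D_mE_0}.\qquad∎$$

## 5. Proof of Theorem 1

**Step 1: uniform bounds.** Apply Lemma 2 to $g=\hat f(t,k)$. Multiply (9) by $\rho^{2m}$, integrate in $k$, and use (13):

$$E_m'+\lambda D_m\le C(E_0D_m+E_mD_0). \tag{14}$$

For $m=0$ this reads $E_0'+(\lambda-2CE_0)D_0\le0$. If $\delta\le1$ is small, continuity of $E_0$ gives the Lyapunov inequality $E_0'+\frac\lambda2D_0\le0$ for all time. The same argument applies with $\ell'$ in place of $\ell$. Hence

$$\sup_{t\ge0}\|f(t)\|_{X_{\ell'}}^2+\int_0^\infty D_0\,dt\lesssim\|f_0\|_{X_{\ell'}}^2\le\min(\delta^2,\epsilon). \tag{15}$$

After decreasing $\delta$, we can absorb $E_0D_m$ in (14):

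$$E_m'+\lambda D_m\le CD_0E_m. \tag{16}$$

Next, $|\hat f_0(k)|_2\le\|f_0\|_{Z_1}$. So (8), (12) and (15) give, for almost every $k$,

$$|\hat f(t,k)|_2^2\lesssim M(t):=\epsilon+\int_0^tE_0(t')\,dt'. \tag{17}$$

**Step 2: splitting.** We claim that, for every $R\ge1$,

$$E_m\le C_1RD_m+CR^{-\sigma}M. \tag{18}$$

We estimate $P\hat f$ and $\hat f^\perp$ separately.

Where $\rho^2\ge1/R$, (7) gives $|P\hat f|_X^2\lesssim R\rho^2|\hat f|_Y^2$. The remaining set is the ball $|k|<R^{-1/2}$. By (7) and (17), its contribution is at most

$$CM\int_{|k|<R^{-1/2}}|k|^{2m}dk\lesssim MR^{-\sigma}.$$

In the hard case, $|\hat f^\perp|_X\le|\hat f^\perp|_Y$ by (2). In the soft case, we insert the inequality $1\le R/w+(w/R)^\sigma$ into the velocity integrals. By (2) and (7),

$$\int\rho^{2m}|\hat f^\perp|_X^2\,dk\le RD_m+CR^{-\sigma}\|f\|_{X_{\ell+\sigma/2}}^2 .$$

By (15), the last squared norm is at most $C\epsilon\le CM$. This proves (18).

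**Step 3: decay.** Take $R=1+ct$, where $c=\lambda/((\sigma+1)C_1)$ and $\lambda$ is the constant in (16). By (16) and (18),

$$\begin{aligned}(R^{\sigma+1}E_m)'&\le(\sigma+1)cR^\sigma E_m-\lambda R^{\sigma+1}D_m+CD_0R^{\sigma+1}E_m\\&\le CM+CD_0R^{\sigma+1}E_m .\end{aligned}$$

Now $\int_0^\infty D_0\,dt\lesssim1$, $E_m(0)\lesssim\epsilon$, and $M$ is nondecreasing. Gronwall's lemma gives $R^{\sigma+1}E_m\lesssim(1+t)M(t)$, that is,

$$E_m(t)\lesssim(1+t)^{-\frac n2-m}M(t). \tag{19}$$

The hypotheses for $m$ include those for $m=0$, so (19) also holds with $m=0$. Thus

$$M'=E_0\lesssim(1+t)^{-n/2}M .$$

Since $n/2>1$, it follows that $M(t)\lesssim M(0)=\epsilon$. Now (19) is exactly (3).

**Step 4: the $Z_r$ norms.** Let $m>n/2$ and $T=1+t$. Fourier inversion, Minkowski's inequality and Cauchy–Schwarz give

$$\|f\|_{Z_\infty}^2\lesssim\Big(\int|\hat f|_2\,dk\Big)^2\lesssim(E_0+T^mE_m)\int\frac{dk}{(1+T^m\rho^{2m})\langle k\rangle^{2K}} .$$

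By Step 3, the first factor is $O(\epsilon T^{-n/2})$. In the last integral, the region $|k|\le1$ contributes $O(T^{-n/2})$ by scaling, since $2m>n$. The region $|k|>1$ contributes $O(T^{-m})$, since $2K>n$. Hence $\|f\|_{Z_\infty}\lesssim\sqrt\epsilon\,T^{-n/2}$.

Also $\|f\|_{Z_2}\lesssim\sqrt{E_0}\lesssim\sqrt\epsilon\,T^{-n/4}$. Hölder's inequality in $x$ and then in $v$ yields

$$\|f\|_{Z_r}\le\|f\|_{Z_2}^{2/r}\|f\|_{Z_\infty}^{1-2/r}\lesssim\sqrt\epsilon\,T^{-\frac n2+\frac n{2r}} .$$

This is (4). Theorem 1, and with it Theorem S, is proved. ∎
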